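\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,enumitem}

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\bs}{\boldsymbol}
\newcommand{\hh}{^{\mathrm{H}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\MMSE}{\mathrm{MMSE}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\AB}{\mathrm{A}\to\mathrm{B}}
\newcommand{\BA}{\mathrm{B}\to\mathrm{A}}
\newcommand{\GA}{\bs{G}_{\rA}}
\newcommand{\GB}{\bs{G}_{\rB}}
\newcommand{\tw}{\tilde{\bs{w}}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sQ}{\mathsf{Q}}

\begin{document}
\title{A Memoryless Proof of State Evolution for Expectation Propagation
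with Unitarily Invariant Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of state evolution (SE) for signal recovery by
expectation propagation from unitarily invariant measurements. Two Gaussian
matrices with a fixed number of columns are extracted from the Haar matrix,
one for each module of the algorithm. An error vector that is asymptotically
orthogonal to the matrix of its own module reaches the other module as a
combination of the columns of the other matrix. Only the norm of the
coefficient vector matters, so SE follows from an induction that looks at one
iteration at a time. The induction needs no inverse Gram matrix, two-time
covariance, or Lipschitz condition, and it gives almost sure SE for every prior
of finite variance. The remaining assertions of Takeuchi's general theorem are
derived afterwards. Three of them need a qualification, which is shown by
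counterexample.
\end{abstract}

\begin{IEEEkeywords}
Compressed sensing, expectation propagation, orthogonal approximate message
passing, state evolution, Haar matrices.
\end{IEEEkeywords}

\section{Introduction}
\subsection{Motivation}
\IEEEPARstart{L}{et} a signal $\bs{x}\in\C^{N}$ with independent and
identically distributed (i.i.d.) elements be observed through
\begin{equation}\label{system}
\bs{y}=\bs{A}\bs{x}+\bs{w},
\end{equation}
where $\bs{A}\in\C^{M\times N}$ is known, $M\le N$, and $\bs{w}$ is noise.
Suppose that the right singular vectors of $\bs{A}$ form a Haar matrix
$\bs{V}$. A standard estimator of $\bs{x}$ alternates between a linear filter
(module~A) and an element-wise posterior mean (module~B). It is known as
expectation propagation (EP)~\cite{Minka01,Opper05}, orthogonal approximate
message passing (AMP)~\cite{Ma17}, or vector AMP~\cite{Rangan19}.

Ma and Ping~\cite{Ma17} predicted that the mean-square errors (MSEs) of this
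algorithm obey a scalar recursion, called state evolution (SE), as
$N\to\infty$ with $M/N\to\delta\in(0,1]$. The prediction was proved by Rangan,
Schniter, and Fletcher~\cite{Rangan19} for real systems and by
Takeuchi~\cite{Takeuchi20} for complex systems.

The recursion has no memory: one variance goes in and one comes out. Its
proofs, however, carry the whole past. The induction in \cite{Takeuchi20}
involves nine groups of properties, among them lower bounds on the eigenvalues
of two Gram matrices, and each step calls on a strong law for dependent arrays.
Our aim is an induction with as little memory as the recursion itself.

\subsection{Proof Strategy}
Iteration $t$ turns an error vector $\bs{q}_{t}$ into
$\bs{b}_{t}=\bs{V}\hh\bs{q}_{t}$. Module~A maps $\bs{b}_{t}$ to $\bs{m}_{t}$,
and module~B maps $\bs{h}_{t}=\bs{V}\bs{m}_{t}$ to $\bs{q}_{t+1}$. We first run
the algorithm up to a fixed time $T$, and extract from this run two
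$N\times(T+1)$ standard Gaussian matrices $\GA$ and $\GB$. This uses no property
of the modules. We then follow the cycle
\begin{equation}\label{cycle}
\bs{q}_{t}\perp\GB
\;\Longrightarrow\;\bs{b}_{t}\in\mathrm{span}\,\GA
\;\Longrightarrow\;\bs{m}_{t}\perp\GA
\;\Longrightarrow\;\bs{h}_{t}\in\mathrm{span}\,\GB
\;\Longrightarrow\;\bs{q}_{t+1}\perp\GB,
\end{equation}
in which every relation is asymptotic. The first and third implications come
from an orthogonal decomposition. The second and fourth come from the law of
large numbers for the independent rows of $\GA$ and $\GB$.

The coefficients of $\bs{h}_{t}$ in the columns of $\GB$ depend on $\GB$ in a
complicated way, and we never compute them. They range over a bounded subset of
a space of fixed dimension, and all coefficient vectors of the same norm give
the same Gaussian limit. The past is therefore represented by a single
condition: orthogonality to \emph{all} columns of a fixed matrix, including
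columns that are generated in later iterations.

\subsection{Related Work}
The proofs in \cite{Rangan19,Takeuchi20}, and their extensions in
\cite{Takeuchi19,Fan22}, use the conditioning method of
Bolthausen~\cite{Bolthausen14} and Bayati and Montanari~\cite{Bayati11}. Each
iterate is regressed on the earlier ones, so the inverse Gram matrices have to
be controlled. A more concise derivation appears in \cite{Liu22}, but it rests
on statements that are left there as conjectures. Moment and diagram
expansions~\cite{Dudeja23,Gorini26} give universality as well, at the cost of
substantial combinatorics.

The closest earlier work is Lu's Householder dice~\cite{Lu21}, which reveals a
Haar matrix along Gram--Schmidt vectors. It has been developed into rigorous
analyses of orthogonal AMP and related iterations by \c{C}akmak and
coauthors~\cite{Cakmak24,Cakmak26a,Cakmak26b}. Step~1 in the proof of
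Lemma~\ref{lemma_key} is this construction. Those analyses continue through the
two-time covariance of the iterates. In \cite{Cakmak26b}, for example, the
iterates are expressed through its Cholesky factor, and the singular case is
treated separately. The cycle~(\ref{cycle}) removes this whole stage. On the
other hand, \cite{Cakmak24,Cakmak26a} treat more general models and give
finite-sample bounds, which we do not.

Other ingredients are borrowed too. For Gaussian matrices, Li and
Wei~\cite{Li22} wrote AMP iterates as combinations of independent Gaussian
vectors with dependent coefficients, and handled the dependence by uniformity in
the coefficients. They, and also Reeves~\cite{Reeves25}, add auxiliary
randomness to make the extracted vectors exactly Gaussian. Wasserstein
convergence is used for SE in \cite{Fan22}. The importance of orthogonal errors
was recognized in \cite{Ma17}.

\subsection{Contributions}
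The contribution is the reduction of SE to the cycle~(\ref{cycle}), and the
proof that results from it. Its induction hypothesis consists of three limits
at a single time. Almost sure SE is obtained without the bounded posterior
variance, the compact spectral support, the $(2+\epsilon)$th moments, or the
non-Gaussian prior assumed in \cite{Takeuchi20}.

We also prove the rest of the general theorem \cite[Theorem~4]{Takeuchi20}.
Its statements about several iterations become consequences of SE, and are no
longer needed to prove it. Three points in that theorem cannot hold exactly as
written. They are identified in Section~\ref{sec_main}, where corrected
statements are given. None of them affects almost sure SE.

\subsection{Organization}
Section~\ref{sec_prelim} collects standard facts, Section~\ref{sec_model}
describes the model and the algorithm, and Section~\ref{sec_main} states the
results. SE is proved in Section~\ref{sec_proof}, and the statements about
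several iterations in Section~\ref{sec_multi}. The appendices contain the proofs
of three elementary lemmas and the counterexamples.

\subsection{Notation}
All limits are taken as $N\to\infty$ with $M/N\to\delta$. The symbols $o(\cdot)$
and $O(\cdot)$ refer to the Euclidean or Frobenius norm. Like limits of random
quantities, they are meant almost surely. The letter $C$ denotes deterministic
constants independent of $N$ and of the element index $n$. Scalar functions act
element-wise on vectors, and on the diagonal of a diagonal matrix. For
$\bs{Y}$ of full column rank, $\bs{Y}^{\dagger}=(\bs{Y}\hh\bs{Y})^{-1}\bs{Y}\hh$.
The columns of $\bs{\Phi}_{\bs{Y}}^{\perp}$ are an orthonormal basis of the
orthogonal complement of $\mathrm{span}\,\bs{Y}$, and $\bs{P}_{\bs{Y}}^{\perp}$
is the projection onto it. A \emph{standard Gaussian} vector or matrix has
i.i.d.\ $\CN(0,1)$ elements.

\section{Preliminaries}\label{sec_prelim}
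\subsection{Definitions}
\begin{definition}
A random isometry between two complex inner-product spaces of the same finite
dimension is \emph{Haar} if its matrix in fixed orthonormal bases is uniformly
distributed on the unitary group.
\end{definition}

\begin{definition}
Let $\bs{Y}_{N}\in\C^{N\times d}$ with $d$ fixed, and let $\sY$ be a
square-integrable random row vector. We write $\bs{Y}_{N}\Rightarrow\sY$ if the
empirical distribution of the rows of $\bs{Y}_{N}$ converges weakly to the law
of $\sY$ and $N^{-1}\|\bs{Y}_{N}\|^{2}\to\E\|\sY\|^{2}$.
\end{definition}

\subsection{Results}
On a Polish space, weak convergence together with convergence of second moments
is equivalent to convergence in the quadratic Wasserstein distance $W_{2}$. It is
also equivalent to convergence of the integrals of all continuous functions of
at most quadratic growth \cite[Definition~6.8 and Theorem~6.9]{Villani09}. The
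empirical row distributions of $\bs{Y}$ and $\bs{Y}'$ are within $W_{2}$-distance
$\|\bs{Y}-\bs{Y}'\|/\sqrt{N}$. This gives the following deterministic fact.

\begin{proposition}\label{prop_W2}
Suppose that $\bs{Y}_{N}\Rightarrow\sY$, that
$\bs{Y}'_{N}=\bs{Y}_{N}+o(\sqrt{N})$ has rows $\bs{y}'_{n}$, and that
$\theta_{N}\to\theta$ in a compact set $K\subset\mathbb{R}^{2}$. If $f$ is
continuous on $\C^{d}\times K$ and $|f(\bs{y},\cdot)|\le C(1+\|\bs{y}\|^{2})$,
then $N^{-1}\sum_{n}f(\bs{y}'_{n},\theta_{N})\to\E f(\sY,\theta)$.
\end{proposition}

The next two lemmas are classical; for the first see, e.g., \cite{Stewart80}.
Both are proved in Appendix~\ref{app_prelim}.

\begin{lemma}\label{lemma_Haar}
Let $\bs{W}:E\to F$ be a Haar isometry, and let $\bs{e}\in E$ be a fixed unit
vector. Then $\bs{W}\bs{e}$ is uniform on the unit sphere of $F$. Given
$\bs{W}\bs{e}$, the restriction of $\bs{W}$ to $E\cap\bs{e}^{\perp}$ is a Haar
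isometry onto $F\cap(\bs{W}\bs{e})^{\perp}$. The inverse $\bs{W}^{-1}$ is also
Haar.
\end{lemma}

\begin{lemma}\label{lemma_LLN}
For each $N$, let $\bs{G}\in\C^{N\times L}$ be standard Gaussian and independent
of a random object $\Theta$, with $L$ fixed. The joint law across different $N$
is arbitrary.
\begin{enumerate}[label=(\alph*)]
\item If a real diagonal matrix $\bs{D}$ and a vector $\bs{a}$ are functions of
$\Theta$ with $\Tr(\bs{D}^{2})=O(N)$ and $\|\bs{a}\|^{2}=O(N)$, then
$\bs{G}\hh\bs{D}\bs{G}=\Tr(\bs{D})\bs{I}_{L}+o(N)$ and $\bs{G}\hh\bs{a}=o(N)$.
\item Let $\bs{x}$ be a function of $\Theta$ that consists of the first $N$
terms of a sequence of i.i.d.\ copies of a square-integrable $\sX$. Then
$(\bs{x},\bs{G})\Rightarrow(\sX,\sZ)$ almost surely, where the row vector
$\sZ\in\C^{L}$ is standard Gaussian and independent of $\sX$.
\end{enumerate}
\end{lemma}

\section{System Model}\label{sec_model}
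\subsection{Assumptions}
\begin{assumption}\label{as_x}
The signal $\bs{x}$ consists of the first $N$ terms of a sequence of i.i.d.\
copies of $\sX\in\C$, with $\E\sX=0$ and $\E|\sX|^{2}=1$.
\end{assumption}

\begin{assumption}\label{as_A}
In the singular-value decomposition
$\bs{A}=\bs{U}(\bs{\Sigma},\bs{O})\bs{V}\hh$, the matrix $\bs{V}$ is Haar, and
$\bs{x}$, $\bs{w}$, $(\bs{U},\bs{\Sigma})$, $\bs{V}$ are independent. The
empirical eigenvalue distribution of $\bs{A}\bs{A}\hh$ converges weakly, almost
surely, to a deterministic law $\rho$ that is not concentrated at zero.
\end{assumption}

\begin{assumption}\label{as_w}
There is $\sigma^{2}>0$ such that $\tw=\bs{U}\hh\bs{w}$ satisfies
$\tw\hh\bs{D}\tw=\sigma^{2}\Tr(\bs{D})+o(M)$ for each real diagonal matrix
$\bs{D}$ that is a function of $\bs{\Sigma}$ and has $\Tr(\bs{D}^{2})=O(M)$.
\end{assumption}

These are the hypotheses of \cite{Takeuchi20} in the form in which they are used
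there, less those that we do not need. (In Assumption~\ref{as_w} it makes no
difference whether $M^{-1}\Tr(\bs{D}^{2})$ is required to be bounded or to
converge, since $\bs{D}$ can be rescaled.)

From now on $\tw$ is padded with zeros to length $N$, and $\bs{\Lambda}$ denotes
$\bs{\Sigma}^{2}$ padded with zeros to size $N\times N$. The empirical
distribution of the diagonal of $\bs{\Lambda}$ converges to
$\mu=\delta\rho+(1-\delta)\delta_{0}$, where $\delta_{0}$ is the unit mass at
zero. We put $\Theta=(\bs{x},\bs{\Sigma},\tw)$, which is independent of $\bs{V}$.

\subsection{Expectation Propagation}
For $v>0$ define
\begin{equation}\label{gamma}
\frac{1}{\gamma(v)}=\int\frac{\lambda}{\sigma^{2}+v\lambda}\,d\mu(\lambda).
\end{equation}
The function $\gamma$ is continuous, and $v<\gamma(v)<\infty$. Let
$\sH\sim\CN(0,v)$ be independent of $\sX$. Write $\tilde\eta(z;v)$ and $\nu(z;v)$
for the mean and variance of $\sX$ given $\sX+\sH=z$. Put
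$\MMSE(v)=\E\,\nu(\sX+\sH;v)$ and
\begin{equation}\label{eta}
\eta(z;v,s)=\frac{v\,\tilde\eta(z;v)-sz}{v-s}.
\end{equation}

The algorithm starts from $\bs{x}_{\BA}^{0}=\bs{0}$ and $v_{\BA}^{0}=1$.
Module~A computes
\begin{align}
\bs{x}_{\AB}^{t}&=\bs{x}_{\BA}^{t}+\gamma(v_{\BA}^{t})\bs{A}\hh
(\sigma^{2}\bs{I}_{M}+v_{\BA}^{t}\bs{A}\bs{A}\hh)^{-1}
(\bs{y}-\bs{A}\bs{x}_{\BA}^{t}),\label{modA}\\
v_{\AB}^{t}&=\gamma(v_{\BA}^{t})-v_{\BA}^{t}.
\end{align}
Module~B forms the estimate $\tilde\eta(\bs{x}_{\AB}^{t};v_{\AB}^{t})$ and
computes
\begin{align}
v_{\rB}^{t+1}&=\frac1N\sum_{n=1}^{N}\nu(x_{n,\AB}^{t};v_{\AB}^{t}),\label{vB}\\
\bs{x}_{\BA}^{t+1}&=\eta(\bs{x}_{\AB}^{t};v_{\AB}^{t},v_{\rB}^{t+1}),\qquad
\frac{1}{v_{\BA}^{t+1}}=\frac{1}{v_{\rB}^{t+1}}-\frac{1}{v_{\AB}^{t}}.
\label{modB}
\end{align}
The SE equations are $\bar v_{\BA}^{0}=1$ and
\begin{equation}\label{SE}
\bar v_{\AB}^{t}=\gamma(\bar v_{\BA}^{t})-\bar v_{\BA}^{t},\qquad
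\bar v_{\rB}^{t+1}=\MMSE(\bar v_{\AB}^{t}),\qquad
\frac{1}{\bar v_{\BA}^{t+1}}=\frac{1}{\bar v_{\rB}^{t+1}}
-\frac{1}{\bar v_{\AB}^{t}}.
\end{equation}

\begin{lemma}\label{lemma_scalar}
Under Assumption~\ref{as_x}, the following hold for every $v>0$, with
$s=\MMSE(v)$.
\begin{enumerate}[label=(\alph*)]
\item The functions $\tilde\eta$ and $\nu$ are jointly continuous, and
$|\tilde\eta(z;v)-z|^{2}+\nu(z;v)\le1+|z|^{2}$.
\item We have $0<s<v$. The error $\sQ=\eta(\sX+\sH;v,s)-\sX$ satisfies
$\E[\sH^{*}\sQ]=0$ and $\E|\sQ|^{2}=(1/s-1/v)^{-1}$.
\item The function $\eta(\cdot\,;v,s)$ is not constant unless $\sX\sim\CN(0,1)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app_scalar}. The identities in (b) go back to \cite{Ma17},
and a growth bound similar to (a) is in \cite{Polyanskiy16}.
\end{IEEEproof}

In particular, all variances in (\ref{SE}) are positive and finite. At finite
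$N$, however, $v_{\rB}^{t+1}\ge v_{\AB}^{t}$ can occur, and then (\ref{modB})
does not produce a variance. To have an algorithm that is always defined, we use
a guard of the usual kind~\cite{Rangan19,Cakmak26a}. Fix a horizon $T$ and any
$\kappa>0$ with $\kappa<\bar v_{\rB}^{t+1}/\bar v_{\AB}^{t}<1-\kappa$ for all
$t\le T$. The \emph{guard} replaces (\ref{vB}) by the nearest point of
$[\kappa v_{\AB}^{t},(1-\kappa)v_{\AB}^{t}]$. By induction, all variances up to
iteration $T$ then stay in a deterministic compact subset of $(0,\infty)$, and
Lemma~\ref{lemma_scalar}(a) gives
\begin{equation}\label{growth}
|\tilde\eta(z;v_{\AB}^{t})|+|\eta(z;v_{\AB}^{t},v_{\rB}^{t+1})|\le C(1+|z|).
\end{equation}
We analyze the guarded algorithm. Theorem~\ref{thm_SE} shows that the guard
almost surely acts for only finitely many $N$. Hence every almost sure
statement below also holds for the algorithm without a guard.

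\subsection{Error Recursion}
Let $\bs{q}_{t}=\bs{x}_{\BA}^{t}-\bs{x}$ and
$\bs{h}_{t}=\bs{x}_{\AB}^{t}-\bs{x}$. Substituting (\ref{system}) into
(\ref{modA}) gives $\bs{q}_{0}=-\bs{x}$ and
\begin{align}
\bs{b}_{t}&=\bs{V}\hh\bs{q}_{t},&
\bs{m}_{t}&=\phi(\bs{\Lambda};v_{\BA}^{t})\bs{b}_{t}
+\psi(\bs{\Lambda};v_{\BA}^{t})\tw,\label{recA}\\
\bs{h}_{t}&=\bs{V}\bs{m}_{t},&
\bs{q}_{t+1}&=\eta(\bs{x}+\bs{h}_{t};v_{\AB}^{t},v_{\rB}^{t+1})-\bs{x},
\label{recB}
\end{align}
where
\begin{equation}
\phi(\lambda;v)=1-\frac{\gamma(v)\lambda}{\sigma^{2}+v\lambda},\qquad
\psi(\lambda;v)=\frac{\gamma(v)\sqrt{\lambda}}{\sigma^{2}+v\lambda}.
\end{equation}
Both functions are bounded and continuous in $\lambda\ge0$. They are continuous
in $v$ uniformly in $\lambda$, because
$(\sigma^{2}+v\lambda)/(\sigma^{2}+v'\lambda)$ lies between $1$ and $v/v'$.
Since $v\phi^{2}+\sigma^{2}\psi^{2}
=v+(\gamma^{2}-2v\gamma)\lambda/(\sigma^{2}+v\lambda)$, the
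definition~(\ref{gamma}) yields
\begin{equation}\label{filter}
\int\phi\,d\mu=0,\qquad
\int(v\phi^{2}+\sigma^{2}\psi^{2})\,d\mu=\gamma(v)-v.
\end{equation}
We abbreviate the functions at the SE values by
$\phi_{t}=\phi(\cdot\,;\bar v_{\BA}^{t})$,
$\psi_{t}=\psi(\cdot\,;\bar v_{\BA}^{t})$, and
$\bar\eta_{t}=\eta(\cdot\,;\bar v_{\AB}^{t},\bar v_{\rB}^{t+1})$. We also write
$\bs{Q}_{t}=(\bs{q}_{0},\ldots,\bs{q}_{t-1})$, and define $\bs{B}_{t}$,
$\bs{M}_{t}$, $\bs{H}_{t}$ in the same way.

\section{Main Result}\label{sec_main}
Assumptions~\ref{as_x}--\ref{as_w} are in force, $T$ is arbitrary but fixed, and
$0\le s,t\le T$.

\begin{theorem}\label{thm_SE}
Almost surely, the guard is inactive for all large $N$, the variances
$v_{\AB}^{t}$, $v_{\rB}^{t+1}$, $v_{\BA}^{t+1}$ converge to their values in
(\ref{SE}), and
\begin{equation}\label{MSE}
\frac{\|\bs{h}_{t}\|^{2}}{N}\to\bar v_{\AB}^{t},\qquad
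\frac{\|\tilde\eta(\bs{x}_{\AB}^{t};v_{\AB}^{t})-\bs{x}\|^{2}}{N}
\to\MMSE(\bar v_{\AB}^{t}),\qquad
\frac{\|\bs{q}_{t+1}\|^{2}}{N}\to\bar v_{\BA}^{t+1}.
\end{equation}
Moreover, $\bs{b}_{s}\hh\bs{m}_{t}=o(N)$ and $\bs{h}_{s}\hh\bs{q}_{t+1}=o(N)$.
\end{theorem}

The same limits hold for the individual MSEs.

\begin{theorem}\label{thm_ind}
Suppose that $\sX$ and the elements of $\bs{w}$ have uniformly bounded $p$th
moments for some $p>2$. Then, for every $n$,
\begin{equation}
\E|h_{t,n}|^{2}\to\bar v_{\AB}^{t},\qquad
\E|\tilde\eta(x_{n,\AB}^{t};v_{\AB}^{t})-x_{n}|^{2}\to\MMSE(\bar v_{\AB}^{t}),
\qquad \E|q_{t+1,n}|^{2}\to\bar v_{\BA}^{t+1}.
\end{equation}
The limits are unchanged if the expectations are restricted to the event that
the guard is inactive.
\end{theorem}

The last theorem describes several iterations jointly. It is not used in the
proofs of the first two.

\begin{theorem}\label{thm_multi}
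Suppose that $\sX$ is not $\CN(0,1)$ and that $\mu$ is not a point mass.
\begin{enumerate}[label=(\alph*)]
\item The matrices $N^{-1}\bs{M}_{T+1}\hh\bs{M}_{T+1}$ and
$N^{-1}\bs{Q}_{T+2}\hh\bs{Q}_{T+2}$ converge almost surely to deterministic
positive definite matrices.

\item Almost surely, for all large $N$, the conditional law of $\bs{b}_{t}$ given
$(\Theta,\bs{Q}_{t+1},\bs{B}_{t},\bs{M}_{t},\bs{H}_{t})$ is that of
\begin{equation}
\bs{B}_{t}\bs{Q}_{t}^{\dagger}\bs{q}_{t}+\bs{B}_{t}\,o(1)+\bs{M}_{t}\,o(1)
+\bs{\Phi}_{(\bs{B}_{t},\bs{M}_{t})}^{\perp}\bs{z}_{t},\qquad
\bs{z}_{t}=\tilde{\bs{V}}\hh
(\bs{\Phi}_{(\bs{Q}_{t},\bs{H}_{t})}^{\perp})\hh\bs{q}_{t}.
\end{equation}
The conditional law of $\bs{h}_{t}$ given
$(\Theta,\bs{Q}_{t+1},\bs{B}_{t+1},\bs{M}_{t+1},\bs{H}_{t})$ is that of
\begin{equation}
\bs{H}_{t}\bs{M}_{t}^{\dagger}\bs{m}_{t}+\bs{H}_{t}\,o(1)+\bs{Q}_{t+1}\,o(1)
+\bs{\Phi}_{(\bs{Q}_{t+1},\bs{H}_{t})}^{\perp}\tilde{\bs{z}}_{t},\qquad
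\tilde{\bs{z}}_{t}=\tilde{\bs{V}}
(\bs{\Phi}_{(\bs{B}_{t+1},\bs{M}_{t})}^{\perp})\hh\bs{m}_{t}.
\end{equation}
In each formula $\tilde{\bs{V}}$ is an independent Haar matrix of the appropriate
size, and terms that multiply an empty matrix are zero. Furthermore,
$\|\bs{z}_{t}\|^{2}=\|\bs{P}_{\bs{Q}_{t}}^{\perp}\bs{q}_{t}\|^{2}+o(N)$ and
$\|\tilde{\bs{z}}_{t}\|^{2}=\|\bs{P}_{\bs{M}_{t}}^{\perp}\bs{m}_{t}\|^{2}+o(N)$.

\item If a real diagonal matrix $\bs{D}$ is a function of $\bs{\Sigma}$ with
$\Tr(\bs{D}^{4})=O(N)$, then
\begin{equation}
\bs{b}_{s}\hh\bs{D}\,\psi(\bs{\Lambda};v_{\BA}^{t})\tw=o(N),\qquad
\bs{b}_{s}\hh\bs{D}\bs{b}_{t}=\frac{\Tr(\bs{D})}{N}\bs{q}_{s}\hh\bs{q}_{t}+o(N),
\qquad \bs{m}_{t}\hh\bs{D}\bs{m}_{t}=O(N).
\end{equation}

\item On an enlarged probability space there are events $\Omega_{N}$, which
almost surely occur for all large $N$ and on which the guard is inactive, such
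that for each $p\ge1$ and all $n$
\begin{equation}
\E[|m_{t,n}|^{p}1_{\Omega_{N}}]\le C(1+\E|\tilde w_{n}|^{p}),\qquad
\E[|q_{t+1,n}|^{p}1_{\Omega_{N}}]\le C(1+\E|\sX|^{p}).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{table}[t]
\caption{Correspondence with Theorems 2 and 3 and the properties in Theorem 4
of \cite{Takeuchi20} (arXiv numbering).}
\label{table}
\centering
\begin{tabular}{|l|l|}
\hline
Statement in \cite{Takeuchi20} & This paper\\ \hline
Theorem 2; (A3), (B2), (B3); third limit in (A2) & Theorem~\ref{thm_SE}\\
Theorem 3; (B5) & Theorem~\ref{thm_ind}\\
Eigenvalue bounds in (A4), (B4) & Theorem~\ref{thm_multi}(a)\\
(A1), (B1) & Theorem~\ref{thm_multi}(b)\\
First two limits in (A2); quadratic form in (A4) & Theorem~\ref{thm_multi}(c)\\
Moment bounds in (A4), (B4) & Theorem~\ref{thm_multi}(d)\\ \hline
\end{tabular}
\end{table}

Table~\ref{table} locates each assertion of \cite[Theorems~2--4]{Takeuchi20}.
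Our statements carry three qualifications that are absent there.
Appendix~\ref{app_counter} shows that the original statements fail without them.
\begin{enumerate}
\item Theorem~\ref{thm_multi} excludes a point mass $\mu$. For every such $\mu$,
the eigenvalue bound in (A4) is false.
\item Expectations are taken with the guard, or on an event whose probability
tends to one. Without any such provision, $\E|q_{1,n}|^{2}$ can be infinite for
every $N$.
\item The moment bound for $m_{t,n}$ involves the moments of $\tw$, which the
moments of $\bs{w}$ do not control in general. They do so when $\bs{w}$ is
unitarily invariant or $\bs{U}$ is Haar.
\end{enumerate}

\section{Proof of Theorems~\ref{thm_SE} and \ref{thm_ind}}\label{sec_proof}
\subsection{Technical Lemma}
The following lemma contains everything that we need about the dependence
between $\bs{V}$ and the iterates.

\begin{lemma}\label{lemma_key}
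On an enlarged probability space there are standard Gaussian matrices
$\GA,\GB\in\C^{N\times(T+1)}$, independent of $\Theta$, for which the following
implications hold almost surely for all $t\le T$ and $v>0$.
\begin{enumerate}[label=(\alph*)]
\item If $N^{-1}\|\bs{q}_{t}\|^{2}\to v$ and $\GB\hh\bs{q}_{t}=o(N)$, then
$\bs{b}_{t}=\GA\bs{\beta}_{t}+o(\sqrt N)$ for some $\bs{\beta}_{t}$ with
$\|\bs{\beta}_{t}\|^{2}\to v$.
\item If $N^{-1}\|\bs{m}_{t}\|^{2}\to v$ and $\GA\hh\bs{m}_{t}=o(N)$, then
$\bs{h}_{t}=\GB\bs{\alpha}_{t}+o(\sqrt N)$ for some $\bs{\alpha}_{t}$ with
$\|\bs{\alpha}_{t}\|^{2}\to v$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
\emph{Step 1: revealing $\bs{V}$.} For $N\ge2T+2$ we build orthonormal vectors
$\bs{u}_{1},\ldots,\bs{u}_{2T+2}$ and their images $\bs{r}_{k}=\bs{V}\bs{u}_{k}$.
\begin{itemize}
\item For $k=2t+1$, obtain $\bs{r}_{k}$ by orthonormalizing $\bs{q}_{t}$ against
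$\bs{r}_{1},\ldots,\bs{r}_{k-1}$. The \emph{response} is
$\bs{a}_{k}=\bs{u}_{k}=\bs{V}\hh\bs{r}_{k}$.
\item For $k=2t+2$, obtain $\bs{u}_{k}$ by orthonormalizing $\bs{m}_{t}$ against
$\bs{u}_{1},\ldots,\bs{u}_{k-1}$. The response is
$\bs{a}_{k}=\bs{r}_{k}=\bs{V}\bs{u}_{k}$.
\end{itemize}
If the vector to be orthonormalized already lies in the span of the earlier
ones, use in its place the first coordinate vector outside that span. In all
cases,
\begin{equation}\label{span}
\bs{q}_{t}\in\mathrm{span}(\bs{r}_{1},\ldots,\bs{r}_{2t+1}),\qquad
\bs{m}_{t}\in\mathrm{span}(\bs{u}_{1},\ldots,\bs{u}_{2t+2}).
\end{equation}
Let $\mathcal{F}_{k}$ be generated by $\Theta$ and the first $k$ pairs
$(\bs{u}_{j},\bs{r}_{j})$. By (\ref{span}) and induction, $\bs{b}_{t}$ and
$\bs{m}_{t}$ are $\mathcal{F}_{2t+1}$-measurable, while $\bs{h}_{t}$,
$\bs{q}_{t+1}$, and the updated variances are $\mathcal{F}_{2t+2}$-measurable. So
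the vector multiplied by $\bs{V}$ or $\bs{V}\hh$ in step $k$ is
$\mathcal{F}_{k-1}$-measurable. Applying Lemma~\ref{lemma_Haar} conditionally at
each step, we obtain
\begin{equation}\label{condHaar}
\text{given $\mathcal{F}_{k}$, $\bs{V}$ restricts to a Haar isometry from
$\{\bs{u}_{1},\ldots,\bs{u}_{k}\}^{\perp}$ onto
$\{\bs{r}_{1},\ldots,\bs{r}_{k}\}^{\perp}$.}
\end{equation}
Let $\bs{P}_{k}$ be the projection onto the span of the $\bs{u}_{j}$, $j<k$, for
odd $k$, and onto the span of the $\bs{r}_{j}$, $j<k$, for even $k$. The same
lemma shows that, given $\mathcal{F}_{k-1}$, the response $\bs{a}_{k}$ is uniform
on the unit sphere of $\ker\bs{P}_{k}$.

\emph{Step 2: making the responses Gaussian.} Take i.i.d.\ standard Gaussian
vectors $\bs{\zeta}_{k}\in\C^{N}$, independent of $(\Theta,\bs{V})$, and put
\begin{equation}\label{g}
\bs{g}_{k}=\bs{P}_{k}\bs{\zeta}_{k}
+\|\bs{\zeta}_{k}-\bs{P}_{k}\bs{\zeta}_{k}\|\,\bs{a}_{k}.
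\end{equation}
This replaces the direction of the component of $\bs{\zeta}_{k}$ in
$\ker\bs{P}_{k}$ by an independent uniform direction. Hence $\bs{g}_{k}$ is
standard Gaussian given $\mathcal{F}_{k-1}$ and
$\bs{\zeta}_{1},\ldots,\bs{\zeta}_{k-1}$. These determine $\Theta$ and
$\bs{g}_{1},\ldots,\bs{g}_{k-1}$, so the $\bs{g}_{k}$ are i.i.d.\ and independent
of $\Theta$. Also
\begin{equation}\label{close}
\|\bs{g}_{k}-\sqrt N\bs{a}_{k}\|\le2\|\bs{P}_{k}\bs{\zeta}_{k}\|
+\bigl|\|\bs{\zeta}_{k}\|-\sqrt N\bigr|=o(\sqrt N).
\end{equation}
For the last term we used Lemma~\ref{lemma_LLN}(a) with $\bs{D}=\bs{I}_{N}$. For
the first, $\|\bs{P}_{k}\bs{\zeta}_{k}\|^{2}$ is a sum of $k-1$ unit exponential
variables, so Markov's inequality for its square and the Borel--Cantelli lemma
apply.

\emph{Step 3: an orthogonal decomposition.} Let $\GA$ and $\bs{R}_{\rA}$ collect
the $\bs{g}_{k}$ and $\bs{r}_{k}$ with odd $k$, and let $\GB$ and $\bs{R}_{\rB}$
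collect those with even $k$. By (\ref{close}),
\begin{equation}\label{frames}
\sqrt N\,\bs{V}\hh\bs{R}_{\rA}=\GA+o(\sqrt N),\qquad
\sqrt N\,\bs{R}_{\rB}=\GB+o(\sqrt N).
\end{equation}
By (\ref{span}), the projection
$\bs{R}_{\rA}\bs{R}_{\rA}\hh+\bs{R}_{\rB}\bs{R}_{\rB}\hh$ fixes $\bs{q}_{t}$ and
$\bs{h}_{t}$ for every $t\le T$.

Under the hypotheses of (a), (\ref{frames}) gives
$\bs{R}_{\rB}\hh\bs{q}_{t}=o(\sqrt N)$. Thus
$\bs{q}_{t}=\sqrt N\bs{R}_{\rA}\bs{\beta}_{t}+o(\sqrt N)$ with
$\bs{\beta}_{t}=\bs{R}_{\rA}\hh\bs{q}_{t}/\sqrt N$. Taking norms gives
$\|\bs{\beta}_{t}\|^{2}\to v$, and multiplying by $\bs{V}\hh$ gives (a).

Under the hypotheses of (b),
$\bs{R}_{\rA}\hh\bs{h}_{t}=(\bs{V}\hh\bs{R}_{\rA})\hh\bs{m}_{t}=o(\sqrt N)$. Thus
$\bs{h}_{t}=\sqrt N\bs{R}_{\rB}\bs{\alpha}_{t}+o(\sqrt N)$ with
$\bs{\alpha}_{t}=\bs{R}_{\rB}\hh\bs{h}_{t}/\sqrt N$, and (b) follows in the same
way.
\end{IEEEproof}

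Fix a sample point at which Lemma~\ref{lemma_key} holds, along with the finitely
many instances of Lemma~\ref{lemma_LLN} and
Assumptions~\ref{as_A}--\ref{as_w} used below. The rest of the proof of
Theorem~\ref{thm_SE} is deterministic. We show by induction on $t\le T+1$ that
\begin{equation}\label{IH}
v_{\BA}^{t}\to\bar v_{\BA}^{t},\qquad
N^{-1}\|\bs{q}_{t}\|^{2}\to\bar v_{\BA}^{t},\qquad
\GB\hh\bs{q}_{t}=o(N).
\end{equation}
For $t=0$ this is Lemma~\ref{lemma_LLN}, since $\bs{q}_{0}=-\bs{x}$. Assume
(\ref{IH}) for some $t\le T$.

\subsection{Module A}
The continuity of $\gamma$ gives $v_{\AB}^{t}\to\bar v_{\AB}^{t}$. By
Lemma~\ref{lemma_key}(a) and the uniform continuity of $\phi$ and $\psi$ in $v$,
\begin{equation}\label{m_rep}
\bs{m}_{t}=\phi_{t}(\bs{\Lambda})\GA\bs{\beta}_{t}+\psi_{t}(\bs{\Lambda})\tw
+o(\sqrt N),\qquad\|\bs{\beta}_{t}\|^{2}\to\bar v_{\BA}^{t}.
\end{equation}
Apply Lemma~\ref{lemma_LLN}(a) with $\bs{D}=\phi_{t}(\bs{\Lambda})$ and
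$\phi_{t}(\bs{\Lambda})^{2}$, and with $\bs{a}=\psi_{t}(\bs{\Lambda})\tw$ and
$\phi_{t}(\bs{\Lambda})\psi_{t}(\bs{\Lambda})\tw$. Assumption~\ref{as_w} and
$\psi_{t}(0)=0$ give
$N^{-1}\|\psi_{t}(\bs{\Lambda})\tw\|^{2}\to\sigma^{2}\int\psi_{t}^{2}d\mu$. With
(\ref{filter}) we obtain
\begin{align}
N^{-1}\GA\hh\bs{m}_{t}&=\bs{\beta}_{t}\int\phi_{t}\,d\mu+o(1)\to\bs{0},
\label{A_orth}\\
N^{-1}\|\bs{m}_{t}\|^{2}&=\|\bs{\beta}_{t}\|^{2}\int\phi_{t}^{2}\,d\mu
+\sigma^{2}\int\psi_{t}^{2}\,d\mu+o(1)\to\bar v_{\AB}^{t}.\label{A_norm}
\end{align}
Since $\|\bs{h}_{t}\|=\|\bs{m}_{t}\|$, this proves the first limit in
(\ref{MSE}).

\subsection{Module B}
Write $v=\bar v_{\AB}^{t}$. By (\ref{A_orth}), (\ref{A_norm}), and
Lemma~\ref{lemma_key}(b), $\bs{h}_{t}=\GB\bs{\alpha}_{t}+o(\sqrt N)$ with
$\|\bs{\alpha}_{t}\|^{2}\to v$. Every subsequence has a further subsequence along
which $\bs{\alpha}_{t}$ tends to some $\bs{\alpha}$ with $\|\bs{\alpha}\|^{2}=v$.
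It suffices to prove the desired limits along such subsequences, because their
values do not depend on $\bs{\alpha}$.

Now $\bs{h}_{t}=\GB\bs{\alpha}+o(\sqrt N)$, and Lemma~\ref{lemma_LLN}(b) gives
\begin{equation}
(\bs{x},\GB,\GB\bs{\alpha})\Rightarrow(\sX,\sZ,\sH),
\qquad\sH=\sZ\bs{\alpha}\sim\CN(0,v).
\end{equation}
By Lemma~\ref{lemma_scalar}(a) and (\ref{growth}), Proposition~\ref{prop_W2}
applies to all the averages below, with the variances as the parameter
$\theta_{N}$.

First, the average in (\ref{vB}) and the second quantity in (\ref{MSE}) both tend
to $\MMSE(v)$. By the choice of $\kappa$, the guard is therefore inactive for
large $N$. Hence $v_{\rB}^{t+1}\to\bar v_{\rB}^{t+1}$ and
$v_{\BA}^{t+1}\to\bar v_{\BA}^{t+1}$. Second, with
$\sQ=\bar\eta_{t}(\sX+\sH)-\sX$, Lemma~\ref{lemma_scalar}(b) gives
\begin{equation}
N^{-1}\|\bs{q}_{t+1}\|^{2}\to\E|\sQ|^{2}=\bar v_{\BA}^{t+1},\qquad
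N^{-1}\GB\hh\bs{q}_{t+1}\to\E[\sZ\hh\sQ]
=\frac{\bs{\alpha}}{v}\,\E[\sH^{*}\sQ]=\bs{0}.
\end{equation}
Here we used the Gaussian regression formula
$\E[\sZ\hh\mid\sX,\sH]=\bs{\alpha}\sH^{*}/v$. This proves (\ref{IH}) for $t+1$
and completes the induction.

Finally,
$\bs{b}_{s}\hh\bs{m}_{t}=\bs{\beta}_{s}\hh\GA\hh\bs{m}_{t}+o(N)=o(N)$ for
$s,t\le T$, and
$\bs{h}_{s}\hh\bs{q}_{t}=\bs{\alpha}_{s}\hh\GB\hh\bs{q}_{t}+o(N)=o(N)$ for
$s\le T$ and $t\le T+1$. Theorem~\ref{thm_SE} is proved.\hfill$\blacksquare$

\subsection{Individual MSEs}
For a permutation matrix $\bs{\Pi}$, replacing $(\bs{x},\bs{V})$ by
$(\bs{\Pi}\bs{x},\bs{\Pi}\bs{V})$ preserves the law of $(\Theta,\bs{V})$. It
permutes the elements of $\bs{h}_{t}$ and $\bs{q}_{t}$ in the same way, and it
changes neither the variances nor the action of the guard. Each expectation in
Theorem~\ref{thm_ind} thus equals the expectation of the corresponding average in
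(\ref{MSE}), with or without restriction to the event that the guard is inactive.

By (\ref{growth})--(\ref{recB}) and the boundedness of $\phi$ and $\psi$, these
averages are at most $C(1+N^{-1}\|\bs{x}\|^{2}+N^{-1}\|\bs{w}\|^{2})$. This
quantity is bounded in $L^{p/2}$ by Minkowski's inequality, so it is uniformly
integrable. Theorem~\ref{thm_ind} now follows from
Theorem~\ref{thm_SE}.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm_multi}}\label{sec_multi}
We keep the notation and conclusions of Section~\ref{sec_proof}.

\subsection{Gram Matrices}
Since $\bs{V}$ is unitary and $N^{-1}\GA\hh\GA$ and $N^{-1}\GB\hh\GB$ tend to the
identity,
\begin{equation}\label{gram_coef}
N^{-1}\bs{q}_{s}\hh\bs{q}_{t}=\bs{\beta}_{s}\hh\bs{\beta}_{t}+o(1),\qquad
N^{-1}\bs{m}_{s}\hh\bs{m}_{t}=\bs{\alpha}_{s}\hh\bs{\alpha}_{t}+o(1).
\end{equation}
Pass to a subsequence along which all $\bs{\alpha}_{t}$ and $\bs{\beta}_{t}$
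converge. Apply Lemma~\ref{lemma_LLN}(a) and Assumption~\ref{as_w} to
(\ref{m_rep}) at two times, and apply Proposition~\ref{prop_W2} (whose parameter
may have any fixed dimension) to (\ref{recB}) at two times. The two matrices in
part~(a) then have limits $\bs{K}^{M}$ and $\bs{K}^{Q}$ that satisfy
\begin{equation}\label{two_time}
K^{M}_{st}=K^{Q}_{st}\int\phi_{s}\phi_{t}\,d\mu
+\sigma^{2}\int\psi_{s}\psi_{t}\,d\mu,\qquad
K^{Q}_{st}=\E[\sQ_{s}^{*}\sQ_{t}].
\end{equation}
Here $\sQ_{0}=-\sX$ and $\sQ_{t+1}=\bar\eta_{t}(\sX+\sH_{t})-\sX$, where
$(\sH_{t})$ is centered proper Gaussian, independent of $\sX$, with
$\E[\sH_{s}^{*}\sH_{t}]=K^{M}_{st}$. These equations determine the leading blocks
of both matrices recursively. The limits therefore depend on neither the
subsequence nor the sample point.

We prove positivity by induction, starting from $K^{Q}_{00}=1$. Suppose that the
block of $\bs{K}^{Q}$ with indices $0,\ldots,t$ has least eigenvalue $\ell>0$. By
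(\ref{two_time}), the quadratic form of the corresponding block of $\bs{K}^{M}$
at $\bs{c}$ is at least $\ell\sum_{s}|c_{s}|^{2}\int\phi_{s}^{2}d\mu$. Each
integral is positive, because $\phi_{s}$ is injective and $\mu$ is not a point
mass. So this block is positive definite, and $(\sH_{0},\ldots,\sH_{t})$ has full
support in $\C^{t+1}$.

Suppose now that $\sum_{s=0}^{t+1}c_{s}\sQ_{s}=0$ almost surely. Condition on
$\sX=x$. By continuity and full support,
$\sum_{s=0}^{t}c_{s+1}\bar\eta_{s}(x+h_{s})$ is constant in
$(h_{0},\ldots,h_{t})$. Lemma~\ref{lemma_scalar}(c) forces
$c_{1}=\cdots=c_{t+1}=0$, and then $c_{0}=0$. Thus the next block of $\bs{K}^{Q}$
is positive definite, which proves (a).

\subsection{Conditional Distributions}
By (a) and $\bs{H}_{t}\hh\bs{Q}_{t+1}=o(N)$, the Gram matrix of
$(\bs{Q}_{t},\bs{H}_{t})/\sqrt N$ has a block-diagonal, positive definite limit.
The normal equations then give
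\begin{equation}\label{regress}
(\bs{Q}_{t},\bs{H}_{t})^{\dagger}\bs{q}_{t}
=\begin{pmatrix}\bs{Q}_{t}^{\dagger}\bs{q}_{t}\\ \bs{0}\end{pmatrix}+o(1).
\end{equation}
For large $N$ the columns of $(\bs{Q}_{t},\bs{H}_{t})$ are linearly independent.
On this event, the first $2t$ pairs $(\bs{u}_{k},\bs{r}_{k})$ are the
Gram--Schmidt vectors of $\bs{b}_{0},\bs{m}_{0},\ldots,\bs{m}_{t-1}$ and of
$\bs{q}_{0},\bs{h}_{0},\ldots,\bs{h}_{t-1}$. Conditioning as in (b) is then the
same as conditioning on $\mathcal{F}_{2t}$.

Split $\bs{q}_{t}$ into its projection onto
$\mathrm{span}(\bs{Q}_{t},\bs{H}_{t})$ and the remainder. The matrix $\bs{V}\hh$
maps the projection to
$(\bs{B}_{t},\bs{M}_{t})(\bs{Q}_{t},\bs{H}_{t})^{\dagger}\bs{q}_{t}$. By
(\ref{condHaar}), it maps the remainder to a vector distributed as
$\bs{\Phi}_{(\bs{B}_{t},\bs{M}_{t})}^{\perp}\bs{z}_{t}$. By (\ref{regress}), the
remainder equals $\bs{P}_{\bs{Q}_{t}}^{\perp}\bs{q}_{t}+o(\sqrt N)$. This proves
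the claims on $\bs{b}_{t}$. For $\bs{h}_{t}$, project $\bs{m}_{t}$ onto
$\mathrm{span}(\bs{B}_{t+1},\bs{M}_{t})$ instead, condition on
$\mathcal{F}_{2t+1}$, and use $\bs{B}_{t+1}\hh\bs{M}_{t+1}=o(N)$. This proves (b).

\subsection{Element-Wise Bounds}
By (\ref{span}) and (\ref{g}), the first $t+1$ columns of $\GA$ and the $t$
columns of $\bs{M}_{t}$ lie in $\mathrm{span}(\bs{u}_{1},\ldots,\bs{u}_{2t+1})$,
which contains $\bs{b}_{t}$. By (a) and (\ref{A_orth}), their normalized Gram
matrix has a block-diagonal, positive definite limit. So they form a basis of
that space for large $N$. Since $\bs{M}_{t}\hh\bs{b}_{t}=o(N)$, the normal
equations show that the coefficients of $\bs{b}_{t}$ on $\bs{M}_{t}$ tend to zero.
Comparison with $\bs{b}_{t}=\GA\bs{\beta}_{t}+o(\sqrt N)$ identifies the other
coefficients. The same argument applies to the first $t+1$ columns of $\GB$
together with $\bs{Q}_{t+1}$, in
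$\mathrm{span}(\bs{r}_{1},\ldots,\bs{r}_{2t+2})$. For large $N$ we thus have the
exact identities
\begin{equation}\label{exact}
\bs{b}_{t}=\GA(\bs{\beta}_{t}+o(1))+\bs{M}_{t}\,o(1),\qquad
\bs{h}_{t}=\GB(\bs{\alpha}_{t}+o(1))+\bs{Q}_{t+1}\,o(1).
\end{equation}

Choose a deterministic number larger than the limiting norms of all coefficient
vectors in (\ref{exact}). Let $\Omega_{N}$ be the event that the guard is
inactive and that, for all $t\le T$, such identities hold with coefficient norms
below this number. Almost surely $\Omega_{N}$ occurs for all large $N$. Let
$\xi_{n}^{\rA}$ and $\xi_{n}^{\rB}$ be the norms of the $n$th rows of $\GA$ and
$\GB$. On $\Omega_{N}$, induction on $t$ with (\ref{growth})--(\ref{recB}) and
(\ref{exact}) gives
\begin{equation}\label{entry}
|m_{t,n}|\le C(|\tilde w_{n}|+\xi_{n}^{\rA}),\qquad
|q_{t+1,n}|\le C(1+|x_{n}|+\xi_{n}^{\rB}).
\end{equation}
Taking $p$th moments proves (d).

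For (c), consider the seminorm
$\|\bs{a}\|_{\bs{D}}^{2}=\sum_{n}|D_{nn}||a_{n}|^{2}$. Since
$\Tr(\bs{D}^{2})=O(N)$, Lemma~\ref{lemma_LLN}(a) and Assumption~\ref{as_w} show
that $\tw$ and the columns of $\GA$ have seminorm $O(\sqrt N)$. By (\ref{entry})
so does $\bs{m}_{t}$, which is the third claim. Now (\ref{exact}) gives
$\|\bs{b}_{t}-\GA\bs{\beta}_{t}\|_{\bs{D}}=o(\sqrt N)$. In the first two claims
we may therefore replace $\bs{b}_{s}$ and $\bs{b}_{t}$ by $\GA\bs{\beta}_{s}$ and
$\GA\bs{\beta}_{t}$, and $\psi(\cdot\,;v_{\BA}^{t})$ by $\psi_{t}$, at a cost of
$o(N)$. Assumption~\ref{as_w} applied to $\bs{D}^{2}$ gives
$\|\bs{D}\psi_{t}(\bs{\Lambda})\tw\|^{2}=O(N)$. Both claims now follow from
Lemma~\ref{lemma_LLN}(a) and (\ref{gram_coef}).\hfill$\blacksquare$

\appendices
\section{Proofs of Lemmas~\ref{lemma_Haar} and \ref{lemma_LLN}}
\label{app_prelim}
\begin{IEEEproof}[Proof of Lemma~\ref{lemma_Haar}]
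Haar measure is invariant under left and right multiplication and under
inversion. This gives the first and last claims. Let $\bs{S}$ be an independent
Haar unitary of $E\cap\bs{e}^{\perp}$, extended by $\bs{S}\bs{e}=\bs{e}$. Then
$\bs{W}\bs{S}$ has the law of $\bs{W}$, and $\bs{W}\bs{S}\bs{e}=\bs{W}\bs{e}$.
Given $\bs{W}$, the restriction of $\bs{W}\bs{S}$ to $E\cap\bs{e}^{\perp}$ is a
Haar isometry onto $F\cap(\bs{W}\bs{e})^{\perp}$. This law depends on $\bs{W}$
only through $\bs{W}\bs{e}$, which proves the second claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lemma_LLN}]
Given $\Theta$, let $Y_{1},\ldots,Y_{N}$ be independent and centered with fourth
moments at most $C$, and let $\bs{c}$ be a function of $\Theta$. Expanding the
fourth power gives
$\E[|\sum_{n}c_{n}Y_{n}|^{4}\mid\Theta]\le3C\|\bs{c}\|^{4}$. Hence
$|\sum_{n}c_{n}Y_{n}|>\epsilon\sqrt N\|\bs{c}\|$ has probability at most
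$3C\epsilon^{-4}N^{-2}$. By the Borel--Cantelli lemma,
$\sum_{n}c_{n}Y_{n}=o(N)$ whenever $\|\bs{c}\|^{2}=O(N)$.

For (a), take $Y_{n}=G_{ni}^{*}G_{nj}-1_{\{i=j\}}$ with $c_{n}=D_{nn}$, and
$Y_{n}=G_{ni}^{*}$ with $c_{n}=a_{n}$. For (b), let $f$ be bounded and
continuous, let $\bar f(x)=\E f(x,\sZ)$, and let $\bs{G}_{n}$ be the $n$th row of
$\bs{G}$. Take $c_{n}=1$ and $Y_{n}=f(x_{n},\bs{G}_{n})-\bar f(x_{n})$. The strong
law for $\bar f(x_{n})$ gives
$N^{-1}\sum_{n}f(x_{n},\bs{G}_{n})\to\E f(\sX,\sZ)$. Countably many $f$ determine
weak convergence. The second moments converge by the strong law and (a).
\end{IEEEproof}

\section{Proof of Lemma~\ref{lemma_scalar}}\label{app_scalar}
(a) The posterior is the prior reweighted by $e^{-|z-x|^{2}/v}$. Continuity
follows by dominated convergence. Put $S=|z-\sX|^{2}$, and let $S'$ be an
independent copy of $S$. Since $(S-S')(e^{-S/v}-e^{-S'/v})\le0$, we have
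\begin{equation}
|\tilde\eta(z;v)-z|^{2}+\nu(z;v)=\frac{\E[Se^{-S/v}]}{\E[e^{-S/v}]}
\le\E S=1+|z|^{2}.
\end{equation}

(b) The posterior has the same null sets as the prior, which is not a point mass.
So $s>0$. The best linear estimator has MSE $v/(1+v)$, so $s<v$.

Put $\sY=\sX+\sH$ and $\Delta=\tilde\eta(\sY;v)-\sX$. The error $\Delta$ is
orthogonal to every square-integrable function of $\sY$, in particular to
$\sH-\Delta=\sY-\tilde\eta(\sY;v)$. Hence
$\E[\sH^{*}\Delta]=\E|\Delta|^{2}=s$. By (\ref{eta}),
$\sQ=(v\Delta-s\sH)/(v-s)$. Therefore $\E[\sH^{*}\sQ]=0$ and
$\E|\sQ|^{2}=(v^{2}s-vs^{2})/(v-s)^{2}=vs/(v-s)$.

(c) Let $f$ be the density of $\sY$, and identify $\C$ with $\mathbb{R}^{2}$.
Differentiation gives $\nabla\log f(z)=2(\tilde\eta(z;v)-z)/v$. If $\eta$ is
constant, then $\tilde\eta(z;v)=(s/v)z+c$ for some $c$. So $f$ is a proper
Gaussian density. Dividing the characteristic function of $\sY$ by that of $\sH$
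shows that $\sX$ is proper Gaussian, and thus
$\sX\sim\CN(0,1)$.\hfill$\blacksquare$

\section{Counterexamples}\label{app_counter}
The examples justify the three qualifications in Section~\ref{sec_main}. In all
of them $\sX=\pm1$ with equal probabilities, so the posterior variance is bounded
as required in \cite{Takeuchi20}.

\emph{1) Flat spectrum.} Let $\mu$ be concentrated at $\lambda_{0}>0$, as for
$\bs{A}=\bs{V}\hh$. Then $\phi_{t}(\lambda_{0})=0$ and
$\psi_{t}(\lambda_{0})=\lambda_{0}^{-1/2}$. By (\ref{m_rep}),
$\bs{m}_{t}=\lambda_{0}^{-1/2}\tw+o(\sqrt N)$ for every $t$. Indeed, both
$N^{-1}\|\phi_{t}(\bs{\Lambda})\GA\|^{2}$ and
$N^{-1}\|(\psi_{t}(\bs{\Lambda})-\lambda_{0}^{-1/2}\bs{I}_{N})\tw\|^{2}$ tend to
zero. The least eigenvalue of $N^{-1}\bs{M}_{2}\hh\bs{M}_{2}$ therefore tends to
zero, whatever the prior.

\emph{2) Infinite MSE without a guard.} Let $M=N$, let $\bs{A}$ be invertible,
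and let $\bs{w}\sim\CN(\bs{0},\sigma^{2}\bs{I}_{N})$. Suppose that
$v=v_{\AB}^{0}<1$, which holds for small $\sigma^{2}$ if $\rho$ has no atom at
zero. Given $(\bs{x},\bs{A})$, the vector $\bs{z}=\bs{x}_{\AB}^{0}$ has a
positive continuous density on $\C^{N}$. Without the guard,
\begin{equation}
v_{\rB}^{1}=\frac1N\sum_{j=1}^{N}\mathrm{sech}^{2}\frac{2\Re[z_{j}]}{v},\qquad
\Im[q_{1,n}]=-\frac{v_{\rB}^{1}\,\Im[z_{n}]}{v-v_{\rB}^{1}}.
\end{equation}
Take any $\bs{z}$ in the non-empty open set where $v_{\rB}^{1}>v$ and
$\Im[z_{n}]>1$. Along the ray $\bs{z}+\tau(1,\ldots,1)^{\mathrm{T}}$, $\tau\ge0$,
the function $v_{\rB}^{1}$ is Lipschitz and tends to zero. So it equals $v$ at
some $\tau_{0}$. Near $\tau_{0}$, $|q_{1,n}|^{2}$ is at least a positive multiple
of $|\tau-\tau_{0}|^{-2}$, which is not integrable. Fubini's theorem gives
$\E|q_{1,n}|^{2}=\infty$ for every $N$.

\emph{3) Moments of the rotated noise.} Let $\bs{U}$ be deterministic with first
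column $M^{-1/2}(1,\ldots,1)^{\mathrm{T}}$, and let $\bs{\Sigma}$ be
deterministic with $\Sigma_{11}=1$. Let $\bs{w}$ be a
$\CN(\bs{0},\sigma^{2}\bs{I}_{M})$ vector with $M^{-3/10}$ added to each element.
All moments of the elements of $\bs{w}$ are bounded, while $\tw$ is the same kind
of Gaussian vector with $M^{1/5}$ added to its first element.
Assumption~\ref{as_w} holds, also for non-diagonal Hermitian $\bs{D}$ independent
of $\tw$, since the shift changes $\tw\hh\bs{D}\tw$ by $O(M^{9/10})$. However,
$m_{0,1}=\phi_{0}(1)b_{0,1}+\psi_{0}(1)\tilde w_{1}$ with $\E|b_{0,1}|^{2}=1$ and
$\psi_{0}(1)>0$. So $\E|m_{0,1}|^{2}\to\infty$.

\end{document}
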